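\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Hy}{{\mathcal H}}
\newcommand{\Nc}{N_{\rm tor}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\vX}{{\boldsymbol X}}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vo}{{\boldsymbol \omega}}
\newcommand{\veta}{{\boldsymbol \eta}}
\newcommand{\vxi}{{\boldsymbol \xi}}
\newcommand{\vz}{{\boldsymbol 0}}

\begin{document}

\title{Counting torsion cosets by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solutions in roots of unity of a system of polynomial equations fall into finitely many families, the maximal torsion cosets. Aliev and Smyth bounded the number of these by an explicit polynomial in the degree $d$ of the equations, with an exponent of order $5^n$ for $n$ unknowns. We give a short proof of their theorem, in the stronger form $4^{n(n+1)}d^n$. The optimal exponent $n$ was first reached by Mart\'{\i}nez, who used the estimates of Chardin and of Chardin and Philippon for Hilbert functions. The present proof needs only linear algebra, the Galois theory of cyclotomic fields and B\'ezout's theorem, and it is constructive.

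\bigskip
\noindent{\bf 2020 MS Classification:} Primary 11G35; Secondary 11R18.
\end{abstract}

\section{Introduction}

Consider a system of equations
\begin{equation}\label{system}
f_1(X_1,\ldots,X_n)=\cdots=f_t(X_1,\ldots,X_n)=0
\end{equation}
with complex coefficients, and let $\V$ be its set of solutions in the torus $\Gm^n=(\C^*)^n$. A point whose coordinates are roots of unity is a {\em torsion point}. A {\em torsion coset} is the translate of an irreducible algebraic subgroup of $\Gm^n$ by a torsion point. Such a subgroup is isomorphic to some $\Gm^r$, so the torsion points of a torsion coset are Zariski dense in it. We write $\Nc(\V)$ for the number of torsion cosets on $\V$ that are {\em maximal} under inclusion; those of dimension $0$ are the {\em isolated} torsion points. Let $\Nc(n,d)$ be the supremum of $\Nc(\V)$ over all systems (\ref{system}) of total degree at most $d$.

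The finiteness of $\Nc(\V)$, predicted by Lang, is due to Ihara, Serre and Tate for curves (see \cite{Lang}) and to Laurent \cite{Laurent} in general. Schmidt \cite{Schmidt} bounded $\Nc(n,d)$ explicitly, and bounds polynomial in $d$ came from the work on heights of David and Philippon \cite{DP} and R\'emond \cite{Remond}. Aliev and Smyth \cite{AS} found a constructive approach, extending the treatment of curves by Ruppert \cite{Ruppert} and by Beukers and Smyth \cite{BS}. Their main results, Theorems 1.1 and 1.2 of \cite{AS}, say that for $n\ge2$ and any hypersurface $\Hy$ of degree $d$
\begin{equation}\label{ASbounds}
\Nc(\Hy)\le c_1(n)\,d^{\,c_2(n)}\qquad\mbox{and}\qquad \Nc(n,d)\le c_3(n)\,d^{\,c_4(n)}\,.
\end{equation}
Here
\[
c_1(n)=n^{\frac32(2+n)5^n}\,,\qquad c_2(n)=\tfrac1{16}(49\cdot5^{n-2}-4n-9)\,,
\]
and $c_3(n)\ge c_1(n)$, $c_4(n)\ge c_2(n)$ are also explicit. Their proof is an induction on $n$ by means of resultants, with changes of coordinates controlled by the geometry of numbers.

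Using heights, Amoroso and Viada \cite{AV} obtained the order $d^n$ up to a power of $\log d$. Mart\'{\i}nez \cite{Martinez} removed the logarithm. He showed that the degrees of the $j$-dimensional maximal torsion cosets on $\V$ add up to at most
\begin{equation}\label{Mbound}
\bigl((2n-1)(n-1)(2^{2n}+2^{n+1}-2)\bigr)^{n\dim\V}\,d^{\,n-j}\,.
\end{equation}
His proof has three stages. The argument of Beukers and Smyth is applied to the quotient of an irreducible variety by its stabilizer, which gives a second variety through the same torsion points. This variety is then replaced by a hypersurface, using the upper bound of Chardin \cite{Chardin} and the lower bound of Chardin and Philippon \cite{CP} for Hilbert functions. Two inductions modelled on \cite{AV} complete the proof.

In this paper we work instead with a linear relation of minimal support between monomials on a variety. For such a relation, one averaging identity produces the required hypersurface (Lemma \ref{squaring}). This makes the geometry of numbers, resultants, stabilizers and estimates for Hilbert functions unnecessary, and leaves a single induction on the dimension. We use none of the results quoted above, not even the finiteness of $\Nc(\V)$.

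\subsection{The main results}

The degree of an irreducible subvariety of $\Gm^n$ will mean that of its closure in ${\mathbb P}^n$.

\begin{theorem}\label{main}
Let $\V\subset\Gm^n$ be defined by complex polynomials of total degree at most $d$, where $d\ge1$, and put $D=4^{n+1}d$. Then
\[
\sum_C\deg(C)\,D^{\dim C}\le D^n\,,
\]
where $C$ runs over the maximal torsion cosets on $\V$. In particular,
\[
\Nc(n,d)\le 4^{n(n+1)}\,d^{\,n}\,.
\]
\end{theorem}

This contains both inequalities (\ref{ASbounds}). Indeed, for $n\ge2$ we have $2n(n+1)\le\frac32(2+n)5^n$ and $20n+9\le49\cdot5^{n-2}$, so that $4^{n(n+1)}\le c_1(n)$ and $n\le c_2(n)$. The system $X_1^d=\cdots=X_n^d=1$ shows that the exponent $n$ cannot be lowered. For hypersurfaces, the logarithm of the constant in (\ref{Mbound}) has order $n^3$, against $n^2$ here.

For $\va\in\Z^n$ put $\vX^\va=X_1^{a_1}\cdots X_n^{a_n}$. The {\em support} $S_f$ of a Laurent polynomial $f$ consists of the $\va$ for which $\vX^\va$ occurs in $f$, and $\Hy(f)$ denotes the zero set of $f$ in $\Gm^n$. The same proof gives a bound in terms of supports.

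\begin{theorem}\label{polytope}
Let $\Delta\subset\R^n$ be an $n$-dimensional convex polytope with integer vertices. If $\V$ is defined by Laurent polynomials supported in $\Delta$, then
\[
\Nc(\V)\le4^{n(n+1)}\,n!\,\vol_n(\Delta)\,.
\]
\end{theorem}

A bound of this shape for the isolated torsion points on a hypersurface was conjectured in \cite{AS}. It was first proved in \cite{Martinez}, with the help of John's theorem on ellipsoids.

\subsection{An intersection argument}

Both theorems follow from the next one by B\'ezout's theorem. The point is that the size of $G$ does not depend on $Y$.

\begin{theorem}\label{cut}
Let $\V$ be defined by Laurent polynomials supported in a convex polytope $\Delta$ with integer vertices. Let $Y\subset\Gm^n$ be an irreducible subvariety that is not contained in any torsion coset on $\V$. Then there is a Laurent polynomial $G$ such that
\begin{itemize}
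\item[{\rm(i)}] $G$ is supported in $4^{n+1}\Delta$;
\item[{\rm(ii)}] $G$ does not vanish identically on $Y$;
\item[{\rm(iii)}] $G$ vanishes at every torsion point of $Y\cap\V$.
\end{itemize}
\end{theorem}

The plan of deriving the count from a statement of this kind is that of \cite{AV} and \cite{Martinez}. The arithmetic in its proof comes from \cite{BS} and \cite{AS}: conjugating a root of unity $\zeta$ to $-\zeta$ or $\pm\zeta^2$, translating so as to minimize the cyclotomic field of the coefficients, and the treatment of non-cyclotomic coefficients. Playing changes of sign against squaring also goes back to those papers, where it is done by comparing degrees; in \cite{Martinez} it is done by comparing Hilbert functions. Relations of minimal support are the circuits of matroid theory, and are akin to the irreducible vanishing sums of Mann \cite{Mann}. What appears to be new is their use in this argument, together with Lemma \ref{squaring}.

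\section{Lemmas required for the proofs}

We need one lemma from linear algebra and one on roots of unity.

\subsection{Minimal relations}\label{relations}

Let $Y\subset\Gm^n$ be an irreducible subvariety and let $I$ be the prime ideal of Laurent polynomials vanishing on $Y$. A nonzero $f\in I$ is a {\em minimal relation} on $Y$ if no nonzero element of $I$ has its support properly contained in $S_f$. Every $h\in I$ is a sum of minimal relations supported in $S_h$: subtract one that cancels a term of $h$, and repeat.

Fix a minimal relation $f$. After division by one of its terms, its constant term is $1$. Then
\begin{equation}\label{rigid}
\mbox{if $f'\ne f$ has support $S_f$ and constant term $1$, then $f'\notin I$,}
\end{equation}
because $f-f'$ is nonzero and has smaller support than $f$.

Let $L$ be the lattice generated by $S_f$ and let $P$ be the convex hull of $S_f$. For $s\ge0$ let $R_s$ be the finite-dimensional space of Laurent polynomials supported in $L\cap sP$. Since $P$ is convex and contains $\vz$, we have
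\[
f\in R_1\,,\qquad R_s\subset R_{s+1}\,,\qquad R_sR_{s'}\subset R_{s+s'}\,.
\]
Let $\Gamma$ be the group of homomorphisms $L\to\{\pm1\}$ and let $m\le2^n$ be its order. For $p=\sum_{\va\in L}b_\va\vX^\va$, $\chi\in\Gamma$ and a field automorphism $\sigma$ of $\C$, put
\[
p_\chi=\sum\chi(\va)\,b_\va\vX^\va\,,\qquad p^\sigma=\sum\sigma(b_\va)\vX^\va\,.
\]
These two operations commute, and they preserve sums, products and supports. We write $\vX^2$ for $(X_1^2,\ldots,X_n^2)$.

\begin{lemma}\label{squaring}
Suppose that $f$ has at least three terms. Then for every $\chi\in\Gamma$ and every automorphism $\sigma$ of $\C$ there is a $q\in I\cap R_m$ such that $q^\sigma_\chi(\vX^2)\notin I$.
\end{lemma}

\begin{proof}
The map $\Phi(q)=q^\sigma_\chi(\vX^2)$ is $\sigma$-semilinear, and $\Phi(R_m)$ is the space of all elements of $R_{2m}$ that are supported in $2L$. Let a bar denote reduction modulo $I$. If the lemma fails, then $\Phi$ induces a semilinear surjection $\overline{R_m}\to\overline{\Phi(R_m)}$, so that
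\begin{equation}\label{dims}
\dim\overline{\Phi(R_m)}\le\dim\overline{R_m}\,.
\end{equation}

Consider the product
\[
g=\prod_{\psi\in\Gamma,\ \psi\ne1}f_\psi\ \in R_{m-1}\,.
\]
Since $S_f$ generates $L$, each factor differs from $f$. By (\ref{rigid}) no factor lies in $I$, and so $g\notin I$. On the other hand, for $\psi\ne1$ the polynomial $g_\psi$ has the factor $(f_\psi)_\psi=f$, and so $g_\psi\in I$. Hence for every $p\in R_{m+1}$
\[
gp\equiv\sum_{\psi\in\Gamma}(gp)_\psi\pmod I\,.
\]
The right hand side lies in $R_{2m}$. It is supported in $2L$, because $\sum_\psi\psi(\va)=0$ for $\va\in L\setminus2L$. Thus multiplication by $\bar g$ maps $\overline{R_{m+1}}$ into $\overline{\Phi(R_m)}$, and it is injective because $I$ is prime. By (\ref{dims}) we get $\dim\overline{R_{m+1}}\le\dim\overline{R_m}$, that is, $\overline{R_{m+1}}=\overline{R_m}$.

Take a nonzero $\va\in S_f$. Multiplication by $\vX^\va$ now maps the nonzero finite-dimensional space $\overline{R_m}$ to itself, so it has an eigenvalue $\lambda\in\C$. As $I$ is prime, $\vX^\va-\lambda\in I$. This is impossible, since $f$ is minimal and has at least three terms.
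\end{proof}

\subsection{Conjugates of roots of unity}\label{conjugates}

For $j\ge1$ let $K_j$ be the field generated by the roots of unity whose order is not divisible by $2^{j+1}$. It contains no other roots of unity, since for even $N$ the $N$th cyclotomic field contains only the $N$th roots of unity. Let $K_\infty$ be the union of the fields $K_1\subset K_2\subset\cdots$. Recall that if $K$ is a subfield of $\overline\Q$, then every automorphism of $K$ extends to $\C$, and every complex number outside $K$ is moved by some automorphism of $\C$ fixing $K$ pointwise.

\begin{lemma}[cf.\ Beukers and Smyth \cite{BS}, Lemma 1]\label{galois}
There are automorphisms $\sigma_1,\sigma_2,\ldots$ of $\C$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $\sigma_1(\zeta)=\pm\zeta^2$ for every root of unity $\zeta\in K_1$.
\item[{\rm(ii)}] For $j\ge2$, $\sigma_j(\zeta)=\pm\zeta$ for every root of unity $\zeta\in K_j$, and the elements of $K_j$ fixed by $\sigma_j$ are exactly those of $K_{j-1}$.
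\end{itemize}
\end{lemma}

\begin{proof}
Squaring the roots of unity of odd order defines an automorphism of $K_1$; let $\sigma_1$ extend it. For a root of unity $\zeta\in K_1$, one of $\pm\zeta$ has odd order, and (i) follows. For $j\ge2$ the extension $K_j/K_{j-1}$ is quadratic; let $\sigma_j$ extend its nontrivial automorphism. A root of unity $\zeta\in K_j$ has $\zeta^2\in K_{j-1}$, and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{counting}

We apply Theorem \ref{cut}, which is proved in Section \ref{proofcut}, to the simplex $\Delta$ given by $a_i\ge0$, $a_1+\cdots+a_n\le d$. Then $G$ is a polynomial of degree at most $D$.

B\'ezout's theorem (\cite{Hartshorne}, Theorem I.7.7) is needed in the following form. If $Y$ is irreducible and a polynomial $G$ of degree at most $D$ does not vanish identically on $Y$, then the irreducible components $Z$ of $Y\cap\Hy(G)$ have dimension $\dim Y-1$, and their degrees add up to at most $D\deg(Y)$. When $Y$ is a point there are no components. With $w(Y)=\deg(Y)D^{\dim Y}$, this gives
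\begin{equation}\label{bezout}
\sum_Zw(Z)\le w(Y)\,.
\end{equation}

We show by induction on $\dim Y$ that every irreducible $Y\subset\Gm^n$ satisfies
\begin{equation}\label{claim}
\sum_{C\subset Y}w(C)\le w(Y)\,,
\end{equation}
the sum being over the maximal torsion cosets on $\V$ that lie in $Y$. The theorem is the case $Y=\Gm^n$.

If $Y$ is contained in a torsion coset on $\V$, then by maximality the only possible $C$ is $Y$ itself, and (\ref{claim}) holds. Otherwise take $G$ from Theorem \ref{cut}. It vanishes at the torsion points of each $C\subset Y$, hence on all of $C$. Being irreducible, $C$ lies in a component $Z$ of $Y\cap\Hy(G)$. So (\ref{claim}) follows from the induction hypothesis for these components and (\ref{bezout}).\qed

\section{Proof of Theorem \ref{polytope}}

Only the notion of degree has to be changed. The polytope $\Delta$ defines a projective toric compactification of $\Gm^n$ with an ample line bundle ${\mathcal L}$. The Laurent polynomials supported in $s\Delta$ are the global sections of ${\mathcal L}^{\otimes s}$, and the self-intersection number ${\mathcal L}^n$ equals $n!\,\vol_n(\Delta)$ (\cite{Fulton}, Sections 3.4 and 5.3).

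For an irreducible $Y\subset\Gm^n$ let $\deg_\Delta(Y)$ be the degree of its closure with respect to ${\mathcal L}$, a positive integer. The polynomial $G$ of Theorem \ref{cut} cuts out on this closure an effective divisor of degree $4^{n+1}\deg_\Delta(Y)$ when $\dim Y\ge1$. Therefore (\ref{bezout}) holds for $w(Y)=\deg_\Delta(Y)\,4^{(n+1)\dim Y}$, and (\ref{claim}) follows as before. It remains to take $Y=\Gm^n$ and to note that $w(C)\ge1$.\qed

\section{Proof of Theorem \ref{cut}}\label{proofcut}

\subsection{Reduction to one minimal relation}

Monomials have no zeros on $\Gm^n$, so we are free to translate $\Delta$ by integer vectors. In particular we may assume that $\vz\in\Delta$. If $Y\not\subset\V$, one of the polynomials defining $\V$ will serve as $G$. If $Y$ has no torsion point, we take $G=1$. Suppose then that $Y\subset\V$ and that $Y$ contains a torsion point $\veta$.

Write the polynomials defining $\V$ as sums of minimal relations on $Y$ supported in $\Delta$. None of these relations is a monomial. If all were binomials, their common zero set would be $\veta H$ for an algebraic subgroup $H$, with $Y\subset\veta H\subset\V$. Then $Y$ would lie in an irreducible component of $\veta H$ passing through $\veta$, which is a torsion coset on $\V$. This is excluded by hypothesis.

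Hence there is a minimal relation $f=\sum c_\va\vX^\va$ with at least three terms and $S_f\subset\Delta$. Dividing it by one of its terms, and translating $\Delta$ accordingly, we may assume that $c_\vz=1$. We use the notation of Section \ref{relations}. Since $\vz\in P\subset\Delta$ and $2m+2m^2\le4^{n+1}$, it suffices to find
\[
G\in R_{2m+2m^2}\setminus I
\]
vanishing at all torsion points of $Y$.

\subsection{$f$ with a coefficient outside $K_\infty$}\label{noncyclotomic}

Let $\tau$ be an automorphism of $\C$ that fixes $K_\infty$ pointwise and moves this coefficient. Then $f^\tau\notin I$ by (\ref{rigid}), while $f^\tau(\vo)=\tau(f(\vo))=0$ at every torsion point $\vo$ of $Y$. We take $G=f^\tau$.

\subsection{$f$ with coefficients in $K_\infty$}\label{cyclotomic}

Define the {\em level} of a torsion point $\vo\in\Gm^n$ to be the least $j\ge1$ such that all the terms $c_\va\vo^\va$ lie in $K_j$. Let $\vxi\in\Gm^n$ be a torsion point whose level $k$ is as small as possible. We replace $f$ by $f(\vxi\vX)$ and $Y$ by $\vxi^{-1}Y$; this substitution does not change the support of any polynomial. Now all $c_\va$ lie in $K_k$, and every torsion point still has level at least $k$.

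Let $G$ be the product of the following polynomials:
\begin{itemize}
\item[(a)] for each $\chi\in\Gamma$, one polynomial $q^{\sigma_1}_\chi(\vX^2)\notin I$ with $q\in I\cap R_m$, as provided by Lemma \ref{squaring};
\item[(b)] those of the polynomials $f_\chi$ and $f^{\sigma_k}_\chi$, $\chi\in\Gamma$, that differ from $f$.
\end{itemize}
There are $m$ factors (a), each in $R_{2m}$, and at most $2m$ factors (b), each in $R_1$. By (\ref{rigid}) the factors (b) also lie outside the prime ideal $I$. Thus $G\in R_{2m+2m^2}\setminus I$.

Let $\vo$ be a torsion point of $Y$ and let $j\ge k$ be its level. For $\va\in S_f$ both $c_\va$ and $c_\va\vo^\va$ lie in $K_j$. Hence $\vo^\va\in K_j$ for all $\va\in S_f$, and so for all $\va\in L$.

Suppose that $j=1$. By Lemma \ref{galois} (i), the formula $\chi(\va)=\sigma_1(\vo^\va)/\vo^{2\va}$ defines an element of $\Gamma$. The corresponding factor (a) vanishes at $\vo$, since
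\[
q^{\sigma_1}_\chi(\vo^2)=\sigma_1(q(\vo))=0\,.
\]

Suppose that $j\ge2$. By Lemma \ref{galois} (ii), the formula $\chi(\va)=\sigma_j(\vo^\va)/\vo^\va$ defines an element of $\Gamma$, and
\[
f^{\sigma_j}_\chi(\vo)=\sigma_j(f(\vo))=0\,.
\]
If $f^{\sigma_j}_\chi$ were equal to $f$, then $\sigma_j$ would fix every term $c_\va\vo^\va$. These terms would lie in $K_{j-1}$, against the definition of $j$. So $f^{\sigma_j}_\chi\ne f$. Finally, either $j=k$, or $j>k$ and $\sigma_j$ fixes all the $c_\va$. In both cases $f^{\sigma_j}_\chi$ is one of the factors (b).

Thus $G(\vo)=0$, and the proof is complete.\qed

\section{The algorithm}

Like the proof in \cite{AS}, ours yields the cosets as well as their number. Suppose that the coefficients in (\ref{system}) are algebraic. We keep a list of irreducible varieties, at first consisting of $\Gm^n$ alone, and treat each member $Y$ as follows.
\begin{itemize}
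\item[A1.] If some $f_i$ does not vanish identically on $Y$, put $G=f_i$ and go to A4.
\item[A2.] Write the $f_i$ as sums of minimal relations on $Y$. If these are all binomials, record the components of their common zero set that are torsion cosets, delete $Y$, and pass to the next member of the list.
\item[A3.] Otherwise choose a relation with at least three terms, and construct $G$ as in Section \ref{noncyclotomic} or \ref{cyclotomic}. Neither construction requires $Y$ to have a torsion point.
\item[A4.] Replace $Y$ by the irreducible components of $Y\cap\Hy(G)$.
\end{itemize}
The dimension drops in A4, so the process ends. Every torsion coset on $\V$ stays inside a member of the list until it lies in a recorded coset. Hence the maximal torsion cosets on $\V$ are the maximal ones among those recorded.

Minimal relations are found by linear algebra modulo $I$. By semilinearity, the $q$ of Lemma \ref{squaring} can be taken from any basis of $I\cap R_m$, and the automorphisms need only be known on a number field. The search for $\vxi$ is finite as well. If all $c_\va$ lie in $K_l$, then a point of least level has $\vxi^\va\in K_l$ for $\va\in L$, and multiplying it by a point of odd order does not change its level. So it is enough to try, for $\va\mapsto\vxi^\va$, the homomorphisms from $L$ to the group of $2^l$th roots of unity. We make no claim about the running time.

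\end{document}
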